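\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Optimal systolic inequalities for invariant contact forms on Seifert bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vialaret proved that a contact form invariant under the circle action of a Seifert bundle with Euler number $e\neq0$ satisfies $\sys^2\le C\max(1,1/|e|)\vol$ with $C=225$. We show that the optimal constant is $C=1$. We also find the optimal dependence on small Euler numbers: the supremum of the systolic ratio is asymptotic to $1/(|e|\log(1/|e|))$ as $e\to0$. Its upper limit as $|e|\to\infty$ is $1/2$.
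\end{abstract}

\section{Introduction}

\subsection{The systolic ratio of a contact form}

Let $\alpha$ be a contact form on a closed connected three-manifold $M$, with Reeb vector field $R$. The flow of $R$ has a closed orbit \cite{Taubes}, and the least period of such an orbit is the \textbf{systole} $\sys(\alpha)$. We orient $M$ by $\alpha\wedge\dd\alpha$ and define the volume and the \textbf{systolic ratio} by
\[
\vol(\alpha)=\int_M\alpha\wedge\dd\alpha,\qquad \rho(\alpha)=\frac{\sys(\alpha)^2}{\vol(\alpha)}.
\]
The local maximizers of $\rho$ are the \textbf{Zoll} forms, whose Reeb flow is a free circle action \cite{APB,ABHS18,BK,AB}. There is no global bound: $\rho$ is unbounded on the forms defining any given contact structure \cite{ABHS18,ABHS19}, and Geiges, Hedicke and Sa\u{g}lam \cite{GHS} showed that it remains unbounded among Bott-integrable forms. A circle symmetry does give a bound, and this paper is about the best possible one.

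\subsection{Invariant contact forms and the main results}

A \textbf{Seifert bundle} is a closed connected oriented three-manifold with an effective action of $\mathbb S^1=\R/\Z$ without fixed points. Its \textbf{Euler number} is $e=-\sum q_i/p_i$, where the $(p_i,q_i)$ are the Seifert invariants. Reversing the orientation changes the sign of $e$, and our theorems only involve $|e|$.

The main theorem of Vialaret \cite{V} states that, if $e\ne0$, every invariant contact form satisfies
\[
\rho(\alpha)\le225\max(1,1/|e|).
\]
Better bounds are known in two special cases. If the action is transverse to $\ker\alpha$, then $\rho(\alpha)\le1/|e|$, by an argument that \cite{V} credits to Hutchings. For tight forms on non-trivial principal bundles over $\mathbb S^2$ the sharp constants are found in \cite{V2}, which extends the work \cite{ABHS21} on spheres of revolution.

The paper \cite{V} leaves open the optimal constant, the case $e=0$, and the question whether the systolic ratio can tend to infinity as $e\to0$. Our first result gives the optimal constant.

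\begin{thm}\label{thm:one}
Every invariant contact form $\alpha$ on a Seifert bundle with Euler number $e\neq0$ satisfies
\[
\sys(\alpha)^2\le\max\left(1,\frac1{|e|}\right)\vol(\alpha).
\]
Equality holds for the Boothby--Wang forms on principal bundles with $|e|=1$, over a surface of any genus. Conversely, equality implies that $\alpha$ is Zoll and that $|e|=1$.
\end{thm}

In particular $\rho\le1$ on every non-trivial principal circle bundle, whether the contact structure is tight or not.

For $e\in\mathbb Q$, let $C(e)$ be the supremum of $\rho$ over all invariant contact forms on all Seifert bundles with Euler number $\pm e$. Put $L_N=\operatorname{lcm}(1,\dots,N)$. Our second result shows that $C(e)$ does tend to infinity as $e\to0$, but more slowly than $1/|e|$.

\begin{thm}\label{thm:small}
As $e\to0$ through non-zero rational numbers,
\[
C(e)=\frac{1+o(1)}{|e|\log(1/|e|)}.
\]
Moreover, for $e\neq0$ and an integer $N\ge8$,
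\[
C(e)\le\frac1{N|e|}+30\quad\text{if }|e|\le\frac1{2L_{N-1}},
\qquad\qquad
C(e)\ge\frac1{N|e|}\quad\text{if }eL_N\in\Z .
\]
\end{thm}

For every prime $N\geq 11$ this gives $L_{N-1}\le C(1/L_N)\le L_{N-1}+30$. For example, $C(1/27720)$ lies between $2520$ and $2550$. We also treat large Euler numbers.

\begin{thm}\label{thm:large}
If $|e|>6$, then $C(e)\le\frac12\bigl(1-\sqrt{6/|e|}\bigr)^{-2}$. Moreover $\limsup_{|e|\to\infty}C(e)=\frac12$.
\end{thm}

\begin{remark}
A step in the proofs, Proposition \ref{prop:block}(2), gives $\rho\le2$ whenever some orbit of the action is Legendrian. This is always so when $e=0$, hence $C(0)\le2$. We do not claim that the constants $2$ and $30$ are optimal, and we determine $C(e)$ exactly only for $|e|=1$.
\end{remark}

\subsection{An outline of the proofs}

We use the potentials of \cite{V,V2}, which build on \cite{ABHS21}. Away from the critical levels of the moment map $K$, the manifold splits into families of tori. On each family the Reeb flow is described by one function $J$ of the value $k$ of $K$. If $\sys(\alpha)\ge1$, then all critical values of the functions $nJ-mk$, with $m\in\Z$ and $n\ge1$, are at least $1$. We exploit this with Farey fractions. A related use of the geometry of numbers for systolic problems appears in \cite{ABT}, and the coordinates in Lemma \ref{lem:climb} are those of the Farey triangle of \cite{BCZ}.

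The proof in \cite{V} uses the short closed orbits in the region $|K|\le1$. The optimal bounds also require those outside it. A singular orbit of order $p$ lies at a level $|K|\ge p$. Hence, at a level $0<k<N$, the sum of the rotation numbers of the tori is determined by the distribution of the volume, modulo $\frac1{L_{N-1}}\Z$. Each torus has a return time that is bounded below in terms of its rotation number. Together these facts give a differential inequality which holds across critical levels.

For Theorems \ref{thm:one} and \ref{thm:large} we use this inequality on the levels $1<|k|<2$. For Theorem \ref{thm:small} we use it up to $k\approx\log(1/|e|)$, and we match it by the construction of Section \ref{sub:examples}.

Throughout, $\{x\}\in[0,1)$ is the fractional part of $x$.

\section{Invariant contact forms on Seifert bundles}

\subsection{Connection forms and the moment map}

Let $X$ generate the action. The \textbf{order} of an orbit is the order of its stabilizer, and the orbit is singular if this is at least $2$. A \textbf{connection form} is an invariant one-form $\eta$ with $\eta(X)=1$. Every connection form satisfies
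\begin{equation}\label{eq:connection}
\int_M\eta\wedge\dd\eta=-e,
\end{equation}
see \cite[Proposition 6.1]{Geiges}. If $e<0$, some connection form is a positive contact form \cite{LM,KL}.

The \textbf{moment map} of an invariant contact form $\alpha$ is $K=\alpha(X)$. We recall the following from \cite[Section 2.2]{V}. One has $\dd K=-\iota_X\dd\alpha$, so $K$ is invariant under the Reeb flow, and its critical points are those where $X$ and $R$ are parallel. A critical orbit of order $p$ is a closed Reeb orbit of period $|K|/p$. All singular orbits are critical, and $0$ is a regular value.

\subsection{Reduction to generic forms}

Call $\alpha$ \textbf{generic} if the critical set of $K$ consists of finitely many orbits, each non-degenerate in the normal direction. Functions with this property are dense among invariant functions \cite[Lemma 4.8]{Wasserman}. Since $0$ is a regular value, a cut-off gives such approximations $\hat K$ of $K$ which equal $K$ near $K^{-1}(0)$. The forms $(\hat K/K)\alpha$ are then generic and approximate $\alpha$.

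If $\alpha_j\to\alpha$ smoothly, closed Reeb orbits of $\alpha_j$ with bounded periods subconverge to a closed Reeb orbit of $\alpha$. Thus $\rho(\alpha)\le\liminf\rho(\alpha_j)$, and upper bounds for $\rho$ need only be proved for generic forms.

We call $\alpha$ \textbf{normalized} if it is generic and $\sys(\alpha)\ge1$, and we then write $V=\vol(\alpha)$. For a normalized form,
\begin{equation}\label{eq:order}
|K|\ge p\quad\text{on every critical orbit of order }p.
\end{equation}
If $K$ has no zero, then $|K|\geq1$, and \eqref{eq:connection} applied to $\alpha/K$ gives the known bound
\begin{equation}\label{eq:transverse}
0<-e=\int_MK^{-2}\alpha\wedge\dd\alpha\le V .
\end{equation}

\subsection{Examples with large systolic ratio}\label{sub:examples}

\begin{prop}\label{prop:examples}
Let $N_1\le\dots\le N_l$ be positive integers and let $\varepsilon_i\in\frac1{L_{N_i}}\Z$ be positive. Then
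\[
C(\varepsilon_1+\dots+\varepsilon_l)\ge\Bigl(\sum_iN_i\varepsilon_i\Bigr)^{-1}.
\]
\end{prop}

\begin{proof}
The group $\frac1{L_N}\Z$ is generated by $1,\frac12,\dots,\frac1N$. So there is a Seifert bundle $M_i$ over the sphere with Euler number $-\varepsilon_i$ whose orbits have order at most $N_i$. Let $\eta_i$ be a contact connection form on it. Then $\dd\eta_i$ descends to an area form of total area $\varepsilon_i$.

In the regular part of the base, choose a closed disc of area $a_i$ close to $\varepsilon_i$ and two small discs, all three disjoint. By Moser's theorem and a change of trivialization, over each disc we have
\[
\eta_i=\dd x+s\,\dd y,\qquad X=\partial_x,
\]
where $x,y\in\R/\Z$, and $s=\pi|z|^2$ and $2\pi y=\arg z$ for a coordinate $z$ on the disc. For a positive function $H(s)$, the form $(\dd x+s\,\dd y)/H$ has volume $\int H^{-2}\dd s$ and Reeb vector field $(H-sH')\partial_x+H'\partial_y$. Along a closed orbit $x$ advances by an integer. Hence all periods are at least $1$ if
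\begin{equation}\label{eq:H}
0<H-sH'\le1.
\end{equation}

Join $M_i$ to $M_{i+1}$ by a fibre connected sum, using one small disc in each. That is, remove the two central orbits, and identify the punctured solid tori with the halves $s>0$ and $s<0$ of $\mathbb T^2\times(-\delta,\delta)$, by the identity for $M_i$ and by $(x,y,s)\mapsto(x,-y,-s)$ for $M_{i+1}$. The $\eta_i$ glue to a contact connection form $\eta$ on a Seifert bundle $M$. By \eqref{eq:connection}, its Euler number is $-\sum\varepsilon_i$.

Let $\alpha=\eta/H$, where $H=1/N_i$ on $M_i$ except in the following two places.

Over the large disc, take for $H$ a smooth convex function of $s\in[0,a_i]$, equal to $1$ at $0$ and to $1/N_i$ near $a_i$, and uniformly close to the affine function with these end values. Then $H-sH'$ is non-increasing from $1$ to $1/N_i$, so \eqref{eq:H} holds. The volume of this part is arbitrarily close to $N_ia_i$.

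On the neck between $M_{i+1}$ and $M_i$, let $H$ increase from $1/N_{i+1}$ to $1/N_i$ within a compact subinterval of $(0,\delta)$, with $0\le sH'<H$. This is possible because $\int_0^\delta\dd s/s=\infty$. Again \eqref{eq:H} holds.

On the rest of $M_i$ the periods are $N_i/p$ with $p\le N_i$. So $\sys(\alpha)\ge1$. The volume outside the large solid tori is at most $N_l^2\sum(\varepsilon_i-a_i)$. Letting $a_i\to\varepsilon_i$ proves the claim.
\end{proof}

\section{Potentials}

In this section and the next, $\alpha$ is normalized.

\subsection{Blocks and their potentials}

Remove from $M$ the connected components of level sets of $K$ that contain a critical point. What remains has finitely many components, which we call \textbf{blocks}. A block is a family of tori parametrized by $k=K\in(k^-,k^+)$. It is a \textbf{crossing block} if $k^-<0<k^+$. By \eqref{eq:order}, a crossing block has $k^-\le-1$ and $k^+\ge1$, and the other blocks lie in $\{|K|>1\}$.

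The next lemma is a version of the results of \cite[Section 3]{V}.

\begin{lemma}
Each block has coordinates $(x,y,k)\in\mathbb T^2\times(k^-,k^+)$ in which $X=\partial_x$ and $\alpha=k\,\dd x+J(k)\,\dd y+g(k)\,\dd k$. The function $\tau=J-kJ'$ is the period of the Reeb flow projected to $M/\mathbb S^1$, and
\[
\tau R=\partial_y-J'\partial_x,\qquad\alpha\wedge\dd\alpha=\tau\,\dd x\wedge\dd y\wedge\dd k.
\]
\end{lemma}

\begin{proof}
Choose a curve $\gamma$ in the block with $K(\gamma(k))=k$. The projection of the Reeb flow $\phi$ runs around the level circles with some period $\tau(k)>0$. So $\phi^{\tau(k)}\gamma(k)=\theta(k)\cdot\gamma(k)$ for a smooth real function $\theta$. Use the coordinates
\[
(x,y,k)\mapsto(x-y\theta(k))\cdot\phi^{y\tau(k)}\gamma(k).
\]
Then $\partial_y=\tau R-\theta X$ and $\alpha=k\,\dd x+J\,\dd y+g(y,k)\,\dd k$, with $J=\tau-k\theta$. The identity $\iota_{\partial_y}\dd\alpha=\theta\,\dd k$ reads $\partial_yg=J'+\theta$. Averaging over $y$ shows that both sides vanish, and the formulas follow.
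\end{proof}

We call $J$ the \textbf{potential} of the block. It is defined up to adding an integer multiple of $k$. Since $(J/k)'=-\tau/k^2$ and $\tau$ is integrable, $J$ extends continuously to $[k^-,k^+]$. Replacing $X$ by $-X$ replaces $J(k)$ by $J(-k)$ and does not change $e$. We refer to this symmetry as \textbf{reflection}.

For a regular value $k$, let $T(k)=\sum_j\tau_j(k)$, the sum being over the blocks that meet the level $k$. Then $T(k)\,\dd k$ is the push-forward of $\alpha\wedge\dd\alpha$ by $K$.

\begin{lemma}\label{lem:holonomy}
\begin{enumerate}
\item Let $0<k_1<k_2$ be regular values, and let $U$ be a union of components of $K^{-1}([k_1,k_2])$. Then, summing over the boundary tori of $U$,
\[
\int_UK^{-2}\alpha\wedge\dd\alpha\equiv\sum\frac{J_j(k_1)}{k_1}-\sum\frac{J_j(k_2)}{k_2}
\]
modulo the group generated by the inverses of the orders of the orbits in $U$.
\item In each crossing block choose $k_j^-\le k_j'<0<k_j''\le k_j^+$, and let $M'$ be the complement of the pieces $k_j'<k<k_j''$. Then
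\begin{equation}\label{eq:euler}
e=\sum_j\left(\frac{J_j(k_j'')}{k_j''}-\frac{J_j(k_j')}{k_j'}\right)-\int_{M'}K^{-2}\alpha\wedge\dd\alpha .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Where $K\ne0$, the form $\eta=\alpha/K$ is a connection form, and $\eta\wedge\dd\eta=K^{-2}\alpha\wedge\dd\alpha$.

(1) Remove thin tubes around the singular orbits, and apply Stokes' theorem to $\dd\eta$ on a section of the remaining trivial bundle. On a boundary torus of $U$ the section is homologous to a $y$-circle, up to sign and up to a multiple of the fibre. On the boundary of a tube it is homologous, within the tube, to a multiple of the core. The integral of $\eta$ over a core of order $p$ is $1/p$. Now shrink the tubes.

(2) By continuity we may assume that the chosen points are interior. Extend $\eta$ from $M'$ over each piece as $\dd x+S(k)\,\dd y+\tilde g(k)\,\dd k$, with $S=J/k$ near the two ends. The piece contributes $-\int S'$ to \eqref{eq:connection}.
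\end{proof}

\subsection{Constraints from the systole}

Fix a block. For a fraction $r=m/n$ in lowest terms, with $n\geq1$, put
\[
f_r=nJ-mk,\qquad\text{so that}\qquad f_r=n\tau+kf_r' .
\]
We say that $r$ is \textbf{settled} at $k$ if $f_r'(k)<0$ or $f_r(k)\ge1$.

\begin{lemma}\label{lem:peak}
\begin{enumerate}
\item Every critical value of $f_r$ is at least $1$.
\item On a crossing block, $\{f_r\ge1\}$ is a non-empty subinterval of $[k^-,k^+]$, with $f_r'>0$ to its left and $f_r'<0$ to its right. In particular, $r$ is settled at $k$ if $f_r\ge1$ somewhere on $[k^-,k]$.
\item On a block with $k^->0$, every fraction is settled at every level.
\end{enumerate}
\end{lemma}

\begin{proof}
At a critical point of $f=f_r$ we have $n\tau R=n\partial_y-m\partial_x$. So $f=n\tau$ is a period, which gives (1).

We claim that there is no end $k^\pm$ such that $f(k^\pm)<1$ and $kf'>0$ near $k^\pm$. Suppose there is one. Near it, $0<n\tau<f<1$. Both $f$ and $f/|k|$ are monotone there, the first increasing and the second decreasing with $|k|$. One of them increases towards the end, so $0<f(k^\pm)<1$.

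If the tori accumulated on a saddle orbit, the projected Reeb orbits would pass arbitrarily close to a rest point while also leaving a fixed neighbourhood of it. Then $\tau$ would be unbounded. So the tori shrink to a single orbit, of some order $p$. Lemma \ref{lem:holonomy}(1), applied to thin tubes around it, gives $J(k^\pm)/k^\pm\in\frac1p\Z$. Thus $f(k^\pm)$ is an integer multiple of $|k^\pm|/p\ge1$, a contradiction.

On a crossing block, if $f<1$ everywhere, then $f'$ has constant sign by (1), and the claim fails at one of the ends. The rest of (2) follows from (1). Finally, if $k^->0$, $f(k)<1$ and $f'(k)\ge0$, then $f'>0$ on $(k^-,k]$ by (1), against the claim.
\end{proof}

\subsection{The total potential}\label{sub:total}

Suppose that there is exactly one crossing block, and reserve $J,\tau,k^\pm$ for it. The \textbf{total potential} is the locally absolutely continuous function $P\colon\R\to\R$ defined by
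\[
P=J\ \text{ on }[-1,1],\qquad P-kP'=T .
\]
Since $(P/k)'=-T/k^2$, there are numbers $s^\pm$ such that $P(k)\ge s^\pm k$ for $\pm k\ge0$, with equality for large $|k|$. Since $T\geq\tau$, we have $P\le J$ on $[k^-,k^+]$ and $P'\le J'$ on $(1,k^+)$. Formula \eqref{eq:euler} and integration by parts give
\begin{gather}
e=s^+-s^-,\qquad V=2\int_{-\infty}^0(P-s^-k)\,\dd k+2\int_0^\infty(P-s^+k)\,\dd k,\label{eq:VP}\\
V+e=2\int_{-1}^1J\,\dd k+\int_{|k|>1}T\,(1-k^{-2})\,\dd k\ \ge\ 2\int_{-1}^1J\,\dd k .\label{eq:Ve}
\end{gather}
For $x\notin\Z$ put $r(x)=\lceil x\rceil-1/\lfloor1/\{-x\}\rfloor$. This is the largest fraction of the form $\lceil x\rceil-1/n$ that is at most $x$.

\begin{lemma}\label{lem:total}
Let $k\in(1,2)$ be a regular value. If $k<k^+$ and $J'(k)\notin\Z$, assume that $r(J'(k))$ is settled at $k$ in the crossing block. Then $T(k)\ge(2-k)\{-P'(k)\}$.
\end{lemma}

\begin{proof}
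Consider any block at level $k$, and put $y_j=\{-J_j'(k)\}$. If $y_j>0$, let $n=\lfloor1/y_j\rfloor$ and $r=r(J_j'(k))$. Then $f_r'(k)=1-ny_j\in[0,y_j)$. As $r$ is settled,
\[
n\tau_j\ge1-kf_r'(k)=ny_j-(k-1)f_r'(k)\ge n(2-k)y_j .
\]
Hence $T\ge(2-k)\sum y_j$. By \eqref{eq:order} there is no singular orbit in $K^{-1}([\frac12,k])$, so Lemma \ref{lem:holonomy}(1) gives $P(k)/k\equiv\sum J_j(k)/k$ modulo $\Z$. Subtracting $T/k$ gives $P'\equiv\sum J_j'$. Therefore $\sum y_j\ge\{-P'\}$.
\end{proof}

\section{Volume estimates for contact forms with Legendrian fibres}

\subsection{The volume of a crossing block}

Fix a crossing block. An \textbf{integral combination} is a function $nJ-mk$ with $(m,n)\in\Z^2\setminus\{0\}$. By Lemma \ref{lem:peak}(1) it has no critical value in $(0,1)$. Put $\psi(t)=\{t\}(1-\{t\})$. This is an even periodic Lipschitz function with values in $[0,\frac14]$.

\begin{lemma}\label{lem:climb}
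Let $a,b$ be integral combinations with $ab'-a'b=d\tau$, where $d$ is a positive integer. Let $k_*<k_1$ be points of $[k^-,k^+]$ with $b'>0$ on $(k_*,k_1)$ and $b(k_1)=1$. Assume that one of the following holds at $k_*$:
\begin{enumerate}
\item[(i)] $b=0$ and $a\ge1$;
\item[(ii)] $k_*$ is an interior point, $b>0$, $a+b=1$ and $a'<0$.
\end{enumerate}
Then for all $k\in[k_*,k_1]$,
\[
d\int_k^{k_1}\tau\ \ge\ 1-\psi(a(k_1))-b(k)\ \ge\ \frac34-b(k).
\]
\end{lemma}

By reflection, the same holds towards the left, with the roles of $a$ and $b$ exchanged.

\begin{proof}
Let $a_j=a+jb$ for $j\in\Z$. In both cases, every $j$ satisfies $a_j(k_*)\ge1$ or $a_j'(k_*)<0$.

We first show that on $(k_*,k_1)$ one has $a_j'<0$ wherever $0<a_j<1$. Suppose $0<a_j(k)<1$ and $a_j'(k)\ge0$. As $a_j/b$ is decreasing, $a_j>0$ on $(k_*,k]$. As $a_j$ has no critical value in $(0,1)$, it follows that $a_j'>0$ on $(k_*,k]$. This excludes both alternatives at $k_*$.

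On $(k_*,k_1]$ consider the function
\[
\Phi=b-b^2\,\psi\Bigl(\frac{1-a}b\Bigr),
\]
which is continuous, and locally Lipschitz in the interior. At each point exactly one $j$ satisfies $1-b<a_j\le1$, and there $\Phi=(1-a_j)^2+a_jb$. Almost everywhere on the set of points with a given $j$, we get
\[
d\tau-\Phi'=a_jb'-a_j'b-\Phi'=-2(a_j+b-1)\,a_j'\ge0 .
\]
Here we also used that $a_j'=0$ almost everywhere on $\{a_j=1\}$. Since $\Phi\le b$ and $\Phi(k_1)=1-\psi(a(k_1))$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:block}
Let $V_0=\int_{k^-}^{k^+}\tau$ be the volume of a crossing block.
\begin{enumerate}
\item If $J(0)\ge1/d$ for a positive integer $d$, then $\int_0^1\tau$ and $\int_{-1}^0\tau$ are at least $\frac3{4d}$.
\item $V_0\ge\frac12$.
\item If $V_0<1$, then $\int_{-1}^1J\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply Lemma \ref{lem:climb}(i) to $(a,b)=(d\cdot J,k)$, and reflect. For (2) and (3) we may therefore assume $J(0)<1$. Note that $J(0)=\tau(0)>0$.

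(2) Let $Q$ be the largest integer with $QJ(0)<1$. By Lemma \ref{lem:peak}(1), $J'(0)$ is not a fraction of denominator at most $Q$. Let $m/n<J'(0)<m'/n'$ be its neighbours among these fractions, so that $m'n-mn'=1$ and $n+n'>Q$. By reflection, assume $n\ge n'$.

Put $a=f_{m'/n'}$ and $b=f_{m/n}$. Then $ab'-a'b=\tau$, and at $0$ we have $a,b<1\le a+b$ and $a'<0<b'$. By Lemma \ref{lem:peak}(2) there are $k_0<0<k_1$ with $a(k_0)=b(k_1)=1$, such that $a'<0$ on $(k_0,k^+)$ and $b'>0$ on $(k^-,k_1)$.

If $a+b=1$ at some $k_*\in(k_0,k_1)$, then Lemma \ref{lem:climb}(ii), applied on both sides of $k_*$, gives
\[
V_0\ge\bigl(\tfrac34-a(k_*)\bigr)+\bigl(\tfrac34-b(k_*)\bigr)=\tfrac12 .
\]
Otherwise $a+b>1$ on $(k_0,k_1)$, so $a(k_1)\ge0$. If $a(k_1)=0$, the reflected case (i) gives $V_0\ge\frac34$. If $a(k_1)>0$, use the pair $(a,b-a)$ at $k_*=k_1$. The function $b-a$ increases on $(k_0,k_1)$ to a value in $(0,1)$. It is some $f_r$ if $n>n'$, and it is $k$ if $n=n'=1$. So $k_1<k^+$, and $b-a$ goes on increasing until it reaches $1$. Case (ii), applied on both sides, again gives $V_0\ge\frac12$.

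(3) Suppose first that $J'$ takes no integer value on $(-1,1)$. If $J'$ is constant there, then $\int_{-1}^1J=2J(0)>0$. If not, let $r=J'(k_*)$, with $|k_*|<1$, be a rational value of least denominator $n\ge2$. On each side of $r$, within distance $1/n$, there is a fraction of smaller denominator. Hence $|J'-r|\le1/n$ on $(-1,1)$. Since $f_r(k_*)\ge1$,
\[
n\int_{-1}^1J=\int_{-1}^1f_r\ge\int_{-1}^1(1-|k-k_*|)\,\dd k=1-k_*^2>0 .
\]

Now suppose that $J'$ takes an integer value on $(-1,1)$. Add a multiple of $k$ to $J$ so that $0<J'(0)<1$. By Lemma \ref{lem:peak}(2) there are $k_0<0<k_1$ with
\begin{equation}\label{eq:k01}
J(k_0)-k_0=1,\qquad J(k_1)=1,\qquad 0<J'<1\ \text{ on }(k_0,k_1).
\end{equation}
Thus $k_1<1$ or $k_0>-1$. If $k_1\ge1$, then $\int_0^1J\ge0$. We show below that $\int_0^1J\ge\frac12$ if $k_1<1$. The symmetry $J(k)\mapsto J(-k)+k$ then shows that $\int_{-1}^0(J-k)$ is always at least $0$, and at least $\frac12$ if $k_0>-1$. Adding the two bounds gives $\int_{-1}^1J+\frac12\ge\frac12$, as required.

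So let $k_1<1$, and let $k_*\in(k_1,1]$ be maximal such that $J\ge1-k$ on $[k_1,k_*]$. As $J\ge k+1-k_1$ on $[0,k_1]$,
\[
2\int_0^{k_*}J\ge1-(1-k_*)^2 .
\]
It remains to exclude $k_*<1$. In that case $J(k_*)=1-k_*$, and $J'(k_*)<0$ by Lemma \ref{lem:peak}(2). We get $\int_0^{k_*}\tau=2\int_0^{k_*}J-k_*J(k_*)\ge k_*$. Lemma \ref{lem:climb}(ii) for $(J,k)$ gives $\int_{k_*}^1\tau\ge\frac34-k_*$. So $\int_0^1\tau\ge\frac34$.

If $J(0)\ge\frac12$, then $\int_{-1}^0\tau\ge\frac38$ by (1). If $J(0)<\frac12$, the reflected Lemma \ref{lem:climb}(ii), for the pair $(J-k,k)$ and starting at $k_1$, gives $\int_{k_0}^0\tau\ge\frac34-J(0)>\frac14$. Either way $V_0>1$, a contradiction.
\end{proof}

\subsection{Affine lower bounds for the total potential}

We return to the setting of Section \ref{sub:total}, with exactly one crossing block.

\begin{lemma}\label{lem:cap}
Let $m\in\Z$ and $n\ge1$ be such that $r=m-\frac1n\le s^+\le m$, and put $u=s^+-r$. Then
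\[
P(k)-rk\ge u(2-nu)
\]
for all $k\ge k^+$. If moreover $V<e$ and $r\ge\frac12(s^-+s^+)$, this holds for all $k\ge1$.
\end{lemma}

\begin{proof}
For $k\ge2$ we have $P-rk\ge uk\ge2u$. For $k\le2$, put $\delta=k-1$, $t=m-s^+=\frac1n-u$ and $D=mk-P$. The inequality to be proved is $D\le\delta/n+nt^2$, and we know that $D(2)\le2t$.

We claim that, at the regular values $k<2$ of the range considered,
\begin{equation}\label{eq:ode}
D>0\quad\Longrightarrow\quad D'\ge\min\Bigl(\frac1n,\frac D{2\delta}\Bigr).
\end{equation}
As $kD'=T+D>0$, we may assume $0<D'<1/n$. Then $\{-P'\}=D'$. If Lemma \ref{lem:total} applies, it gives $kD'-D\ge(2-k)D'$, which is \eqref{eq:ode}. It does apply when $k>k^+$.

It remains to check its hypothesis for $1<k<k^+$ under the additional assumptions. We have $J'(k)\ge P'(k)>r$. So if $J'(k)\notin\Z$, then $r'=r(J'(k))$ is at least $r$. If $r'$ were not settled at $k$, then $f_{r'}$ would be increasing on $[-1,1]$ by Lemma \ref{lem:peak}(2). On that interval we would have
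\[
J(x)-r'x\ge J(-1)+r'\ge r'-s^-\ge e/2,
\]
and \eqref{eq:Ve} would give $V\ge e$. This proves \eqref{eq:ode}.

Let $B=\delta/n+nt^2$ for $\delta\le n^2t^2$, and $B=2t\sqrt\delta$ for $n^2t^2\le\delta\le1$. Then $B\geq0$ and $B'=\min(1/n,B/(2\delta))$. By \eqref{eq:ode}, $D-B$ is non-decreasing as long as it is positive. At $k=2$ it is not positive. Hence $D\le B\le\delta/n+nt^2$.
\end{proof}

\begin{prop}\label{prop:positive}
If there is exactly one crossing block and $e>\frac12$, then $V\ge\min(1,e)$.
\end{prop}

\begin{proof}
We may assume $V<e$. Let $I=[s^-,s^+]$, and consider the affine functions $\beta^\pm(r)=P(k^\pm)-rk^\pm$. On $I$ they satisfy $\beta^\pm(r)\ge|s^\pm-r|$. Lemma \ref{lem:cap} and its reflection give better bounds for particular $r$. Since $J(k^\pm)\ge P(k^\pm)$, Lemma \ref{lem:peak}(2) gives, for $r$ of denominator $n$,
\begin{equation}\label{eq:height}
P(k)-rk\ge\min\bigl(\tfrac1n,\beta^-(r),\beta^+(r)\bigr)\qquad\text{for }|k|\le1 .
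\end{equation}

Suppose that $\kappa_0\le\dots\le\kappa_l$, with $\kappa_0\le0\le\kappa_l$, and that $P\ge r_ik+h_i$ on $[\kappa_{i-1},\kappa_i]$ for $1\le i\le l$. Put $r_0=s^-$ and $r_{l+1}=s^+$. Restricting the integrals in \eqref{eq:VP} to $[\kappa_0,\kappa_l]$ gives
\begin{equation}\label{eq:nodes}
V\ge2\sum_{i=1}^lh_i(\kappa_i-\kappa_{i-1})-\sum_{i=0}^l\kappa_i^2(r_{i+1}-r_i).
\end{equation}
We call the $(r_i,h_i)$ \emph{lines} and the $\kappa_i$ \emph{nodes}. In each case below, the lines are justified on $[-1,1]$ by \eqref{eq:height}. A line is used for $k>1$ only if its slope lies in the upper half of $I$, and for $k<-1$ only if its slope lies in the lower half. There it is justified by the second part of Lemma \ref{lem:cap} or by its reflection.

We are free to translate $I$ by integers and to reflect it.

\medskip\noindent\emph{Case 1: $I$ contains at least two integers.} Write $I=[m-u,m'+v]$, with integers $m<m'$ and $u,v\in[0,1)$. Use the lines
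\[
(m,u(2-u)),\quad(m+\tfrac12,\tfrac12),\quad(m'-\tfrac12,\tfrac12),\quad(m',v(2-v))
\]
and the nodes $u-2,\ u-1,\ 0,\ 1-v,\ 2-v$. Then \eqref{eq:nodes} gives
\[
V\ge1+u^2(\tfrac32-u)+v^2(\tfrac32-v)\ge1 .
\]

\noindent\emph{Case 2: $I$ contains exactly one integer.} We may assume $I=[-u,v]$ with $0\le u\le v<1$. Put $a=u(2-u)$. Lemma \ref{lem:cap} gives $\beta^-(0)\ge a$ and $\beta^+(0)\ge v(2-v)\ge a$.

\smallskip\noindent\emph{(a) $u\ge\frac12$.} The line $(0,a)$ with the nodes $u-2,\ 0$ gives $V\ge u(2-u)^2\ge1$.

\smallskip\noindent\emph{(b) $u\le\frac12\le v$.} Put $w=v-\frac12$, $b=2w(1-w)$ and $\sigma=u+w=e-\frac12$. We have $\beta^+(\frac12)\ge b$ and $\beta^-(\frac12)\ge\frac12$. For $|\kappa|\le1$, the lines $(0,a)$, $(\frac12,b)$ with the nodes $u-2,\ \kappa,\ 2-2w$ give
\[
V\ge E(\kappa):=a(2-u)+2b(1-w)+2\kappa(a-b)-\tfrac12\kappa^2 .
\]
Expanding,
\[
E(-2w)=e+(4\sigma-1)(\tfrac12-\sigma)+u^3+4u^2w+2w^2(1-2w).
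\]
This is at least $e$ when $\frac14\le\sigma\le\frac12$.

If $\sigma>\frac12$, we use
\[
E(2u-1)=3u^2(2-u)+4w(1-w)(2-2u-w)-\tfrac12(1-2u)^2 .
\]
For fixed $u$ this is concave in $w\in[\frac12-u,\frac12]$. At $w=\frac12-u$ it equals $E(-2w)\ge1$, and at $w=\frac12$ it equals $1+4u^2-3u^3\ge1$. So $V\ge1$.

If $\sigma<\frac14$, put $d=\frac12-2\sigma$ and define $c$ by
\[
3c=a+2b+d+\tfrac14=\tfrac34+2w-4w^2-u^2 .
\]
Then $c\le\frac13\le\beta^-(\frac13)$, and $3c\le\frac34+2b\le\beta^+(0)+2\beta^+(\frac12)=3\beta^+(\frac13)$. So we may insert the line $(\frac13,c)$, replacing the node $-2w$ by the two nodes $-2w-d$ and $-2w+2d$, which lie in $[-1,1]$. This increases the right-hand side of \eqref{eq:nodes} by
\[
2d(3c-a-2b)-d^2=d^2+\tfrac12d=(1-4\sigma)(\tfrac12-\sigma).
\]
Hence $V\ge e$.

\smallskip\noindent\emph{(c) $v\le\frac12$.} Here $v>\frac14$ and $a\ge\frac32u$. Since $\beta^+(0)\ge\frac32v$ and $\beta^+(v)\ge0$, we have $\beta^+(r)\ge\frac32(v-r)$ on $[0,v]$. Also $\beta^-(r)\ge r$ there. Let $h=\min(\frac14,\frac32(v-\frac14))$. The lines $(0,a)$, $(\frac14,h)$ with the nodes $-\frac32,\ 0,\ 1$ give
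\[
V-e\ge\tfrac54u+2h+\tfrac14-2v .
\]
If $v\le\frac5{12}$, the right-hand side is $\frac54u+v-\frac12\ge0$. If $v\ge\frac5{12}$ and $u\ge\frac15$, it is at least $\frac54u-\frac14\ge0$. If $v\ge\frac5{12}$ and $u\le\frac15$, use instead the lines $(0,a)$, $(\frac14,\frac14)$, $(\frac13,\frac32(v-\frac13))$ with the nodes $-\frac32,\ -\frac12,\ \frac13,\ 1$. They give
\[
V-e\ge\tfrac34u-2u^2+\tfrac1{48}-\tfrac1{108}>0 .
\]

\noindent\emph{Case 3: $I$ contains no integer.} We may assume $I=[t,\frac12+w]\subset(0,1)$ with $w\le\ell:=\frac12-t$. Then $e=\ell+w$, and $t<w$ because $e>\frac12$. Put $b=2w(1-w)$, so that $\beta^+(\frac12)\ge b$.

The function $4w(1-w)^2$ is concave on $[0,\frac12]$. Its values at $\frac16,\frac15,\frac12$ are $\frac{25}{54},\frac{64}{125},\frac12$. So it is at least $\ell$ if $w\ge\frac15$ or $t\ge\frac16$. In that case $h=\min(b,\ell)$ satisfies $h^2\ge w\ell$. The line $(\frac12,h)$ with the nodes $-h/\ell,\ h/w$ then gives $V\ge h^2e/(w\ell)\ge e$.

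Finally let $w\le\frac15$ and $t\le\frac16$, so that $b\ge\frac85w$. As in Case 2(b), $\beta^+(\frac13)\ge\frac14+\frac23b$. The reflected Lemma \ref{lem:cap} with $n=3$ gives $\beta^-(\frac13)\ge\frac13-3t^2$. Let $c$ be the smaller of these two lower bounds. The lines $(\frac13,c)$, $(\frac12,b)$ with the nodes $-1,\ 1,\ \frac32$ give
\[
V-e\ge4c+b+2t-1-\tfrac{13}4w .
\]
If $c=\frac14+\frac23b$, this is at least $\frac{11}3b-\frac{13}4w\ge0$. If $c=\frac13-3t^2$, it is at least $\frac13+2t(1-6t)-\frac{33}{20}w>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}

For the inequality, we must show that $V\ge\min(1,|e|)$ for every normalized form. Assume $V<1$. If $K$ has no zero, \eqref{eq:transverse} gives $V\ge|e|$. Otherwise, by Proposition \ref{prop:block}(2), there is exactly one crossing block and $V\ge\frac12$. Proposition \ref{prop:block}(3) and \eqref{eq:Ve} give $-e\le V$. The bound $e\le V$ is clear if $e\le\frac12$, and follows from Proposition \ref{prop:positive} if $e>\frac12$.

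A Boothby--Wang form, that is, a contact connection form on a principal bundle, has systole $1$ and volume $|e|$. So it gives equality when $|e|=1$.

Conversely, let $\alpha$ be any invariant form giving equality, scaled so that $\sys(\alpha)=1$. That a maximizer must be Zoll is an idea of \cite{APB}, and we give a direct argument. The fixed point set $Z$ of the time-one Reeb flow is closed and $\mathbb S^1$-invariant. If $Z\ne M$, choose an invariant function $\chi\ge0$, not identically zero, with support in $M\setminus Z$. For small $t>0$, the form $(1-t\chi)\alpha$ has smaller volume than $\alpha$. By the inequality just proved, it has a closed orbit of period less than $1$, and this orbit must meet the support of $\chi$. Letting $t\to0$, we find a point of $Z$ in that support, which is absurd. So $\alpha$ is Zoll.

By \eqref{eq:connection} for the Reeb action, $\vol(\alpha)$ is a positive integer. As it equals $\min(1,|e|)$, we get $\vol(\alpha)=1\le|e|$. If $K$ has no zero, then $|e|\le1$ by \eqref{eq:transverse}, whose proof does not use genericity. If $K$ has a zero, it is not constant. It descends to the surface of Reeb orbits as the Hamiltonian of a non-trivial circle action, so it has exactly two critical points there, both non-degenerate. Thus $\alpha$ is generic and has a single block. On it $J'$ takes only rational values, so $\tau$ is constant. By \eqref{eq:euler},
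\[
0<e=\tau\Bigl(\frac1{k^+}+\frac1{|k^-|}\Bigr)\le\tau\,(k^++|k^-|)=1 .
\]
In both cases $|e|=1$. \qed

\section{Proof of Theorem \ref{thm:small}}

\subsection{A one-sided approximation lemma}

The next lemma takes the place of Lemma \ref{lem:total} at higher levels.

\begin{lemma}\label{lem:dioph}
Let $k>1$, $\tau>0$ and $x\in\R$ satisfy
\begin{equation}\label{eq:settled}
n\tau+k(nx-m)\ge1\qquad\text{for all integers $n\ge1$ and $m\le nx$.}
\end{equation}
Suppose that $\theta=(k-1)\tau<\frac1{12}$. Then there is a fraction $p/q$ with
\[
1\le q\le(1+12\theta)k,\qquad0<\frac pq-x\le\frac\tau{1-12\theta}.
\]
\end{lemma}

\begin{proof}
Let $Q=\max(1,\lfloor1/(2\tau)\rfloor)$, so that $Q\ge1/(4\tau)$ and $Q+1>1/(2\tau)$. Let $m/n\le x<p/q$ be consecutive among the fractions of denominator at most $Q$. Then $pn-mq=1$ and $n+q>Q$. The numbers $\xi=nx-m\ge0$ and $\zeta=p-qx>0$ satisfy $q\xi+n\zeta=1$.

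Suppose $q=1$. Then $n=Q$, and $n_1=\lfloor1/\zeta\rfloor\ge n\ge1/(4\tau)$. We have $n_1x-(n_1p-1)=1-n_1\zeta\in[0,\zeta)$. So \eqref{eq:settled} gives
\[
n_1(\zeta-\tau)\le(k-1)(1-n_1\zeta)\le(k-1)\zeta .
\]
Hence $\zeta-\tau\le4\theta\zeta$, which suffices.

Suppose $q\ge2$. Then $Q\ge2$, so $n\tau\le\frac12$ and $\tau\le\frac14$. By \eqref{eq:settled}, $k\xi\ge\frac12$, whence $q\le2k$. Choose $n_0\in[1,q-1]$ and $m_0$ with $pn_0-m_0q=1$. Since $n_0\equiv n$ modulo $q$, we have $n_0\le n$, and therefore $q(n_0x-m_0)=1-n_0\zeta\in[0,1]$. Applying \eqref{eq:settled} to $n_0$ and $m_0$ gives
\[
q\le k+q(q-1)\tau .
\]
It follows that $k\ge\frac32$: for $q=2$ by this inequality, and for $q\ge3$ because $q\le2k$. So $k\tau\le3\theta$, and $q\le k+4k^2\tau\le(1+12\theta)k$. Finally
\[
n\ge Q+1-q>\frac1{2\tau}-2k\ge\frac{1-12\theta}{2\tau},
\]
and $p/q-x\le1/(nq)\le1/(2n)$.
\end{proof}

\subsection{The upper bound}

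Let $N\ge8$ and $0<\varepsilon=|e|\le1/(2L_{N-1})$. We have $L_{N-1}\ge30N$: use $L_7=420$ for $N\le14$, and $L_{N-1}\ge\frac12(N-1)(N-2)(N-3)$ for $N\ge15$. Hence
\[
\lambda:=12N\varepsilon\le\tfrac15 .
\]

Let $\alpha$ be generic with $\sys(\alpha)=1$. If $K$ has a zero, then $\rho(\alpha)\le2$ by Proposition \ref{prop:block}(2). So, after a reflection, assume $K\ge1$. Put
\[
A(k)=\int_1^k\frac{T(x)}{x^2}\,\dd x,\qquad Y=(kA)'=A+\frac Tk,\qquad\kappa=\frac N{1+\lambda}.
\]
By \eqref{eq:transverse}, $A$ increases from $0$ to $\varepsilon$. At a regular value $k$, Lemma \ref{lem:holonomy}(1) and \eqref{eq:order} give $A\equiv-\sum J_j/k$, and therefore
\begin{equation}\label{eq:congruence}
Y(k)\equiv-\sum_jJ_j'(k)\qquad\text{modulo }\tfrac1{L_{\lfloor k\rfloor}}\Z .
\end{equation}

We claim that $T\ge(1-\lambda)Y$ at every regular value $k\in(1,\kappa)$. We may assume $T<Y$, which means that
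\begin{equation}\label{eq:smallT}
(k-1)T<kA\le N\varepsilon .
\end{equation}
By Lemma \ref{lem:peak}(3), every block at level $k$ satisfies \eqref{eq:settled} with $x=J_j'(k)$ and $\tau=\tau_j(k)$. By \eqref{eq:smallT} it has $12\theta<\lambda$. Lemma \ref{lem:dioph} gives fractions $J_j'(k)+y_j$, with $0<y_j\le\tau_j/(1-\lambda)$, whose denominators are at most $n:=\lfloor(1+\lambda)k\rfloor\le N-1$. By \eqref{eq:congruence},
\[
Y-\sum_jy_j\in\tfrac1{L_n}\Z .
\]
If this number is not positive, then $Y\le T/(1-\lambda)$, as claimed. If it is positive, then $Y\ge1/L_n$. For $k\ge2$ this is impossible, since \eqref{eq:smallT} gives $Y<A+A/(k-1)\le2\varepsilon\le1/L_n$. For $k<2$ we have $n\le2$, so $Y\ge\frac12$ and
\[
T\ge Y-\varepsilon\ge(1-2\varepsilon)Y\ge(1-\lambda)Y .
\]
This proves the claim.

Integrating it, we find
\[
V=\int_1^\kappa T+\int_\kappa^\infty T\ge(1-\lambda)\kappa A(\kappa)+\kappa^2(\varepsilon-A(\kappa))\ge(1-\lambda)\kappa\varepsilon .
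\]
Therefore
\[
\rho(\alpha)\le\frac{1+\lambda}{1-\lambda}\cdot\frac1{N\varepsilon}=\frac1{N\varepsilon}+\frac{24}{1-\lambda}\le\frac1{N\varepsilon}+30 .
\]

The prime number theorem says that $\log L_N\sim N$. So the largest $N$ with $L_{N-1}\le1/(2\varepsilon)$ is asymptotic to $\log(1/\varepsilon)$, and $C(e)\le(1+o(1))/(\varepsilon\log(1/\varepsilon))$.

\subsection{The lower bound}

If $eL_N\in\Z$, then Proposition \ref{prop:examples} with $l=1$ gives $C(e)\ge1/(N|e|)$.

For an arbitrary rational $\varepsilon=|e|>0$, put $d_0=\varepsilon$ and $d_N=\{\varepsilon L_N\}/L_N$ for $N\ge1$. This sequence is non-increasing and eventually zero, and $d_N\le\min(\varepsilon,1/L_N)$. The numbers $\varepsilon_N=d_{N-1}-d_N\ge0$ lie in $\frac1{L_N}\Z$ and add up to $\varepsilon$. Proposition \ref{prop:examples}, applied to the non-zero ones, gives
\[
\frac1{C(e)}\le\sum_{N\ge1}N\varepsilon_N=\sum_{N\ge0}d_N\le\varepsilon+\sum_{N\ge1}\min\Bigl(\varepsilon,\frac1{L_N}\Bigr).
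\]
Fix $\gamma\in(0,1)$. For large $N$ we have $L_N\ge\exp(\gamma N)$. Splitting the last sum at $N=\gamma^{-1}\log(1/\varepsilon)$ bounds it by $\gamma^{-1}\varepsilon\log(1/\varepsilon)+O_\gamma(\varepsilon)$. As $\gamma$ can be taken arbitrarily close to $1$, the theorem follows. \qed

\section{Proof of Theorem \ref{thm:large}}

\begin{lemma}\label{lem:two}
If a normalized form has a crossing block with $J(0)\ge1$, then $V\ge2$.
\end{lemma}

\begin{proof}
If there is a second crossing block, Proposition \ref{prop:block} gives $V\ge\frac32+\frac12$. Otherwise let $P$ be the total potential. By reflection it suffices to show that $\int_0^\infty T\ge1$.

Put $z=\{J(1)\}$. Lemma \ref{lem:climb}(i) for $(J,k)$ gives $\int_0^1T\ge1-z(1-z)$.

Every $f_r$ is at least $1$ at $0$, so Lemma \ref{lem:total} applies at all regular values in $(1,2)$. Let $F=P-\lfloor J(1)\rfloor k$, so that $F(1)=z$ and $F=T+kF'$. If $F'\ge1$, then $F\ge k$. If $0<F'<1$, then $F\ge(2-k)(1-F')+kF'\ge2-k$. Thus $F'\le0$ wherever $F<2-k$, and so $F$ is non-increasing on $[1,2-z]$. On that interval
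\[
T+\bigl((2-z-k)F\bigr)'=(2-z-2k)F'\ge0 .
\]
Hence $\int_1^{2-z}T\ge z(1-z)$.
\end{proof}

Now let $\alpha$ be normalized, with $|e|>6$. We must show that $V\ge2(1-\sqrt{6/|e|})^2$, so assume $V<2$. By \eqref{eq:transverse} and Proposition \ref{prop:block}(2), there are between one and three crossing blocks. Let $\mu$ be the largest of their values $J_j(0)$. By Lemma \ref{lem:two}, $\mu<1$.

In each crossing block choose $k_0<0<k_1$ as in \eqref{eq:k01}. Then $k_1$ and $|k_0|$ are at least $1-\mu$, and
\[
\frac{J(k_1)}{k_1}-\frac{J(k_0)}{k_0}=\frac1{k_1}+\frac1{|k_0|}-1\in\Bigl[-1,\frac2{1-\mu}\Bigr].
\]
Use these points in \eqref{eq:euler}. Since $|K|\ge1-\mu$ on $M'$,
\[
|e|\le\max\Bigl(\frac6{1-\mu},\ 3+\frac2{(1-\mu)^2}\Bigr)\le\frac6{(1-\mu)^2}.
\]
The form $\alpha/\mu$ is normalized and satisfies the hypothesis of Lemma \ref{lem:two}. Therefore $V\ge2\mu^2\ge2(1-\sqrt{6/|e|})^2$.

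Finally, by the main theorem of \cite{V2}, for every integer $e>2$ the supremum of $\rho$ over the positive tight invariant forms on the principal bundle over $\mathbb S^2$ with Euler number $e$ is $\frac12$. So $C(e)\ge\frac12$ for these $e$, and the upper limit is $\frac12$. \qed

\end{document}
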